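\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{step}{STEP}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}

\begin{document}

\title[The one-dimensional quenched charged polymer]
{Diffusive size and sample dependence for the\\ one-dimensional quenched charged polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bf Abstract:} We determine the size of the one-dimensional charged polymer with frozen i.i.d.\ charges of mean zero. In this model an $n$-step simple random walk has weight $e^{-\beta H_n}$, where $H_n$ is the sum over all sites of the squared charge on the site. For every $\beta\in(0,\infty)$ we show that: (1) the range is of exact order $\sqrt n$, and so is the radius of gyration in the sense of moments; (2) minus the logarithm of the partition function is of exact order $\sqrt n$; (3) for almost every charge sequence the range is $O(n^{0.49})$ along one subsequence and of order $\sqrt{n\log\log n}$ along another, and there is no non-trivial scaling limit. This answers a question of Caravenna, den Hollander, P\'etr\'elis and Poisat. The proof exhibits a cheap strategy: the path folds back on itself a bounded number of times, and the resulting strands are cut into a hierarchy of almost neutral beads.
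\end{quote}

\section{Introduction and main results}

\subsection{The charged polymer}

Let $S=(S_i)_{i\ge0}$ be simple random walk on $\Z$ with $S_0=0$, with law $P$ and expectation $E$. Let $\omega=(\omega_i)_{i\ge1}$ be i.i.d.\ real random variables, the \emph{charges}, with law $\P$ and expectation $\E$. We assume that
\begin{equation}\label{ass}
\E\,\omega_1=0,\qquad \E\,\omega_1^2=1,\qquad \E\,e^{\delta_0|\omega_1|}<\infty\ \text{ for some }\delta_0>0,
\end{equation}
which covers symmetric $\pm1$ charges and Gaussian charges. Monomer $i$ sits at $S_i$ and carries the charge $\omega_i$. Put $\Omega_n=\omega_1+\dots+\omega_n$ and
\begin{equation}
H_n=\sum_{x\in\Z}\Bigl(\sum_{i=1}^n\omega_i\1_{\{S_i=x\}}\Bigr)^2 .
\end{equation}
For $\beta\in(0,\infty)$, the \emph{quenched polymer measure} $\Q_n^\omega$ is given by
\begin{equation}
\frac{{\rm d}\Q_n^\omega}{{\rm d}P}=\frac{e^{-\beta H_n}}{Z_n^\omega},\qquad Z_n^\omega=E\bigl(e^{-\beta H_n}\bigr).
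\end{equation}
Thus like charges on the same site repel and opposite charges attract. We write $\langle\cdot\rangle_n^\omega$ for expectation under $\Q_n^\omega$, and $F_n=-\log Z_n^\omega\ge0$. The size of the chain is measured by its \emph{range} $R_n$ and its \emph{radius of gyration} $G_n$:
\begin{equation}
R_n=\#\{S_1,\dots,S_n\},\qquad G_n^2=\frac1{2n^2}\sum_{i,j=1}^n(S_i-S_j)^2 .
\end{equation}
Both $G_n$ and $|S_n|$ are at most $R_n$.

The model goes back to Kantor and Kardar \cite{KK1}; see \cite[Chapter 8]{dH} for background. Most rigorous work concerns other versions of it: the law of $H_n$ under $\P\otimes P$ \cite{Ch}, a mean-field version with the opposite sign \cite{HKW}, and the annealed measure \cite{CHPP,BHP}. The one-dimensional annealed model was analyzed in depth by Caravenna, den Hollander, P\'etr\'elis and Poisat \cite{CHPP}. They also showed that the quenched range is linear in $n$ when the charges have non-zero mean.

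For mean zero, the open problems listed in \cite{CHPP} include the following. Is the quenched chain subdiffusive, as the annealed chain is? Does it have a scaling limit for almost every $\omega$, or only along subsequences that depend on $\omega$? Numerical work on a directed variant points instead to superdiffusive behavior, with an exponent near $0.57$ \cite{DGH,DH}. To our knowledge, no non-trivial bound on the quenched size was known in the mean-zero case.

\subsection{Main results}

We fix $\beta\in(0,\infty)$ and assume \eqref{ass}. The letters $c,C$ denote constants in $(0,\infty)$ that depend only on $\beta$ and on the law of $\omega_1$. They may differ from line to line.

The first theorem shows that the chain is neither subdiffusive nor superdiffusive.

\begin{theorem}[Diffusive size]\label{thm-size}\mbox{}
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{t\to\infty}\ \inf_{n\ge1}\ \E\,\Q_n^\omega\bigl(t^{-1}\sqrt n\le R_n\le t\sqrt n\bigr)=1$.
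\item[(ii)] For every $p\in(0,\infty)$ there are $c_p,C_p\in(0,\infty)$ such that
\[
c_p\,n^{p/2}\le\E\langle G_n^p\rangle_n^\omega\le\E\langle R_n^p\rangle_n^\omega\le C_p\,n^{p/2},\qquad n\ge2 .
\]
\end{enumerate}
\end{theorem}

The second theorem shows that, for a fixed charge sequence, the size never settles on one scale.

\begin{theorem}[Sample dependence]\label{thm-sample}
Each of the following holds for $\P$-a.e.\ $\omega$.
\begin{enumerate}
\item[(i)] $\lim_{n\to\infty}\Q_n^\omega\bigl(R_n\le\sqrt n\,(\log n)^C\bigr)=1$.
\item[(ii)] $\limsup_{n\to\infty}\Q_n^\omega\bigl(R_n\le Cn^{0.49}\bigr)=1$.
\item[(iii)] $\limsup_{n\to\infty}\Q_n^\omega\bigl(c\,\alpha_n\le R_n\le C\alpha_n\bigr)=1$, both for $\alpha_n=\sqrt n$ and for $\alpha_n=\sqrt{n\log\log n}$.
\item[(iv)] For any given deterministic sequence $\alpha_n>0$, the law of $R_n/\alpha_n$ under $\Q_n^\omega$ does not converge weakly to a probability measure on $[0,\infty)$ other than the point mass at $0$.
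\end{enumerate}
\end{theorem}

Both results rest on a lower bound for the partition function.

\begin{theorem}[Partition function]\label{thm-Z}
For all $n\ge1$:
\begin{enumerate}
\item[(i)] $\P(F_n>t\sqrt n)\le Ce^{-t^c}$ for all $t>0$.
\item[(ii)] $c\sqrt n\le\E F_n\le C\sqrt n$.
\end{enumerate}
\end{theorem}

The scale $\sqrt n$ can be understood as follows. Each visited site has a cost of at least order $1$, and spreading the excess charge $\Omega_n$ over $R$ sites costs at least $\beta\Omega_n^2/R$. These costs balance at $R\asymp|\Omega_n|$. The difficulty is to show that everything else can be neutralized at a cost $O(\sqrt n)$, although the order of the charges is frozen.

We show that a neutral piece of length $T$ can be folded into a \emph{bead} at a cost $T^{0.49}$. It then remains to cut the chain into order $\sqrt n$ beads, each with bounded charge and most of them short. Parity is an obstacle. Even and odd monomers never meet, so the relevant charge is a \emph{planar} random walk, whose returns are too rare to serve as cutting points. We therefore fold the chain into $k$ strands and let each bead take one piece from every strand. For large fixed $k$, the sum of the $k$ charges can be steered along a straight line.

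One idea, used in Lemma~\ref{lem-loops}, is taken from the study of the Edwards model by van der Hofstad, den Hollander and K\"onig \cite{HHK}. It is to read the polymer along the space axis through the Ray-Knight description of its local times (see \cite{GH} for the lattice). A point of resemblance with that work is that a path can profit from folding back over a macroscopic distance, and that such a strategy can be priced by gluing pieces that barely interact. With frozen charges we have no transfer operator, and a multiscale construction takes the place of the spectral analysis. Its recursion is of the kind used for fractal percolation \cite{CCD} and for embeddings of random sequences \cite{BS}. The picture of a necklace of almost neutral beads was proposed heuristically for Coulomb interactions in \cite{KK2}.

Theorem~\ref{thm-size} gives $\E\langle S_n^2\rangle_n^\omega\le Cn$. We do not prove a matching lower bound for the endpoint, since we cannot exclude that the two ends of the chain stay close together. The exponent $0.49$ has not been optimized. Our results say nothing about the directed variant, in which the path cannot fold back.

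Section~\ref{sec-prel} collects four lemmas. Section~\ref{sec-basic} contains the two constructions, of beads and of necklaces. Theorems~\ref{thm-size}--\ref{thm-Z} are deduced in Section~\ref{sec-proofs}. Section~\ref{sec-add} adds an application to weakly biased charges.

\section{Preliminaries}\label{sec-prel}

Section~\ref{sec-apriori} reduces bounds on the range to bounds on $F_n$. Section~\ref{sec-RK} provides a large family of loops with controlled local times. Section~\ref{sec-bal} gives two ways of adjusting a sum.

We often use the following consequences of \eqref{ass} and the exponential Chebyshev inequality. For $m,K\ge1$ and deterministic $a_1,\dots,a_m\in[-1,1]$,
\begin{equation}\label{dev}
\P\Bigl(\Bigl|\sum_{i=1}^ma_i\omega_i\Bigr|>K\sqrt m\Bigr)\le Ce^{-cK},\qquad
\P\Bigl(\sum_{i=1}^m\omega_i^2<\frac m2\Bigr)\le e^{-cm}.
\end{equation}

\subsection{Energy and range}\label{sec-apriori}

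Put $\gamma_l=-\log\E\,e^{-\beta\Omega_l^2/2}$, with $\gamma_0=0$. Then $\gamma_l>0$ for $l\ge1$, and $\gamma_l\to\infty$ by the central limit theorem. Hence $\gamma=\inf_{l\ge1}\gamma_l>0$. Let $\ell_n(x)=\#\{1\le i\le n\colon S_i=x\}$ and
\begin{equation}\label{Udef}
U_n=\frac\beta2H_n+\sum_{x\in\Z}\gamma_{\ell_n(x)}\ \ge\ \frac{\beta\Omega_n^2}{2R_n}+\gamma R_n .
\end{equation}
Here we used the Cauchy-Schwarz bound $H_n\ge\Omega_n^2/R_n$, as in \cite{CHPP}.

\begin{lemma}\label{lem-apriori}\mbox{}
\begin{enumerate}
\item[(i)] There are $Y_n=Y_n(\omega)>0$ with $\E Y_n=1$ such that, for all $s>0$,
\begin{equation}\label{Ybound}
\Q_n^\omega(U_n>F_n+s)\le Y_ne^{-s},\qquad F_n\ge\sqrt{2\beta\gamma}\,|\Omega_n|-\log Y_n .
\end{equation}
\item[(ii)] For $\P$-a.e.\ $\omega$ and all large $n$, with $\Q_n^\omega$-probability at least $1-1/n$,
\begin{equation}\label{Rbound}
\frac{\beta\Omega_n^2}{2(F_n+3\log n)}\le R_n\le\frac{F_n+3\log n}{\gamma}.
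\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Y_n=E(e^{-\beta H_n+U_n})$. For a fixed path the charges on different sites are independent, so $\E Y_n=1$. We have $\langle e^{U_n}\rangle_n^\omega=Y_ne^{F_n}$, and $U_n\ge\sqrt{2\beta\gamma}\,|\Omega_n|$ by \eqref{Udef}. This gives (i). By the Borel-Cantelli lemma, $Y_n\le n^2$ eventually. Now (ii) follows by taking $s=3\log n$.
\end{proof}

\subsection{Ray-Knight description of loops}\label{sec-RK}

A \emph{loop} of length $t$ and width $w$ is a nearest-neighbor path $(s_0,\dots,s_t)$ in $\{1,\dots,w\}$ with $s_0=s_t=1$. For $2\le x\le w-1$, a \emph{hinge at $x$} is a time $i\in3\Z\cap(0,t)$ with $s_{i-1}=s_{i+1}=x$. At a hinge either of the values $s_i=x\pm1$ is allowed. These choices can be made independently, and they do not change the set of hinges. Write $d_x=\min\{x,w+1-x\}$.

\begin{lemma}\label{lem-loops}
Let $t$ be even and large, $w\ge4$, and $\mu=t/w^3\ge(\log t)^2$. There is a set $\Lcal(t,w)$ of loops with
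\begin{equation}\label{loopcount}
|\Lcal(t,w)|\ge2^t\exp\bigl\{-C(tw^{-2}+w\log t)\bigr\},
\end{equation}
each of which visits every $x$ at most $C\mu d_x^2$ times and has at least $c\mu d_x^2$ hinges at every $x\in\{2,\dots,w-1\}$.
\end{lemma}

\begin{proof}
{\bf 1.} Let $e_x=\min\{x,w-x\}$, and define $\mu'\asymp\mu$ by $\mu'\sum_{x=1}^{w-1}e_x^2=t/2$. Choose integers $m_1,\dots,m_{w-1}$ with sum $t/2$ and $|m_x-\mu'e_x^2|<1$. Consider all loops that make exactly $m_x$ steps $x\to x+1$ for each $x$. They satisfy the bound on the number of visits.

We use the discrete Ray-Knight description \cite{Kn}. The steps $x\to x+1$ form generation $x$ of a plane forest. The children of such a step are the steps $x+1\to x+2$ made before the next return to $x$. Our loops thus correspond bijectively to the choices, for each $1\le x\le w-2$, of $m_x$ offspring numbers with sum $m_{x+1}$. So there are $\prod_{x=1}^{w-2}\binom{m_x+m_{x+1}-1}{m_{x+1}}$ of them. For $a,b\ge1$ with $a+b\le t/2$, and $p=a/(a+b)$,
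\begin{equation}\label{binom}
\binom{a+b-1}{b}p^a(1-p)^b\ge\frac{p}{a+b+1}\ge t^{-2},\qquad
p^{-a}(1-p)^{-b}\ge2^{a+b}e^{-\frac{(a-b)^2}{a+b}} .
\end{equation}
The first bound holds because $a$ is the mode of the binomial law with parameters $a+b$ and $p$. The second follows from $\log y\le y-1$. Moreover,
\[
\frac{(m_x-m_{x+1})^2}{m_x+m_{x+1}}\le C\mu,\qquad \sum_{x=1}^{w-2}(m_x+m_{x+1})\ge t-C\mu .
\]
Hence the number of our loops satisfies \eqref{loopcount}.

\smallskip\noindent{\bf 2.} Pick one of these loops uniformly. The offspring vectors of different generations are independent. That of generation $x$ consists of i.i.d.\ geometric variables with mean $m_{x+1}/m_x\in[\frac15,5]$, conditioned on their sum. By \eqref{binom}, the conditioning event has probability at least $t^{-2}$.

Fix $2\le x\le w-1$. Apply Hoeffding's inequality to the offspring of generation $x-1$, and then to that of generation $x$ (which is childless if $x=w-1$). With probability at least $1-2t^2e^{-c\mu}$, at least $c\,m_{x-1}$ members of generation $x-1$ have exactly three children and no grandchildren. Each of them yields its own stretch $x,x+1,x,x+1,x,x+1,x$ of the loop. One of the three visits to $x+1$ in this stretch occurs at a multiple of $3$, and is a hinge at $x$. Since $2wt^2e^{-c\mu}\le\frac12$, at least half of our loops have enough hinges at all sites.
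\end{proof}

\subsection{Two balancing lemmas}\label{sec-bal}

The first lemma makes fine adjustments.

\begin{lemma}\label{lem-signs}
Let $a_1,\dots,a_L\in[-\Lambda,\Lambda]$, $V=\sum_ia_i^2>0$ and $\Lambda(|y|+2\sqrt V)\le V$. Then the fraction of $\sigma\in\{-1,1\}^L$ with $|\sum_i\sigma_ia_i-y|\le\Lambda$ is at least $(L+1)^{-1}\exp\{-12-3y^2/V\}$.
\end{lemma}

\begin{proof}
We may assume $y\ge0$. Let $\theta=(y+2\sqrt V)/V$, and let $\nu$ be the product law under which $\sigma_i$ has mean $\theta a_i\in[-1,1]$. Its relative entropy with respect to the uniform law $\nu_0$ is at most $\theta^2V\le2y^2/V+8$. The set $A=\{\sum_i\sigma_ia_i\ge y\}$ has $\nu(A)\ge\frac34$ by Chebyshev's inequality. The entropy inequality gives
\[
\tfrac34\log\frac1{\nu_0(A)}\le\frac{2y^2}V+8+\log2,
\]
so $\nu_0(A)\ge\exp\{-12-3y^2/V\}$.

For $\sigma\in A$, reverse the first $j$ signs. As $j$ runs from $0$ to $L$, the sum moves from a value $\ge y$ to a value $\le-y$ in steps of size at most $2\Lambda$. For some $j$ it is therefore within $\Lambda$ of $y$. The resulting map is at most $(L+1)$-to-one.
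\end{proof}

The second lemma makes coarse adjustments. A \emph{word} is a finite sequence of charges of even length. Its \emph{vector charge} is
\[
W=\bigl(\text{sum of the charges at odd places},\ \text{sum of the charges at even places}\bigr)\in\R^2 .
\]
The vector charge of any subset of its letters is defined in the same way. We call $\xi_1,\dots,\xi_N\in\R^2$ \emph{$K$-spread} if $|\xi_i|\le K$ for all $i$ and both eigenvalues of $\Sigma=\sum_i\xi_i\xi_i^{\mathsf T}$ are at least $N/4$.

\begin{lemma}\label{lem-alloc}
Let $1\le K\le N$.
\begin{enumerate}
\item[(i)] Let $\sqrt\tau\,\xi_1,\dots,\sqrt\tau\,\xi_N$ be the vector charges of $N$ words of length $\tau$ with independent letters. Then $\xi_1,\dots,\xi_N$ are $K$-spread with probability at least $1-CN^2e^{-cK}$, uniformly in $\tau$.
\item[(ii)] Let $\xi_1,\dots,\xi_N$ be $K$-spread. Let $y_1,\dots,y_M\in\R^2$ satisfy $\sum_my_m=\sum_i\xi_i$ and $|y_m|\le N/(8KM)$. Then $\{1,\dots,N\}$ can be split into disjoint sets $J_1,\dots,J_M$ such that, for all $m$,
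\[
|J_m|\le\frac{2N}M+2\sqrt N,\qquad
\Bigl|\sum_{l\le m}\Bigl(\sum_{i\in J_l}\xi_i-y_l\Bigr)\Bigr|\le2K\sqrt{MN}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{dev}, $\max_i|\xi_i|\le K$ outside an event of probability $CNe^{-cK}$. For a unit vector $\theta$, the variables $(\theta\cdot\xi_i)^2$ are i.i.d.\ and non-negative, with mean $\frac12$ and bounded variance. So their average is below $\frac13$ with probability at most $e^{-cN}$. When $\max_i|\xi_i|\le K$, this average is $2K^2$-Lipschitz in $\theta$. A union bound over $CK^2$ directions completes the proof.

(ii) Let $\bar y=M^{-1}\sum_my_m$. Independently for each $i$, put $i$ into $J_m$ with probability
\[
M^{-1}+\xi_i^{\mathsf T}\Sigma^{-1}(y_m-\bar y)\in[0,2/M].
\]
These numbers add up to $1$, and $\sum_{i\in J_m}\xi_i$ has mean $y_m$. The variances of the $|J_m|$ add up to at most $N$, and each of the $M$ partial sums has second moment at most $NK^2$. By Chebyshev's inequality, each of the two families of bounds fails with probability at most $\frac14$.
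\end{proof}

\section{Two basic propositions}\label{sec-basic}

Section~\ref{sec-bead} bounds the cost of an almost neutral bead. Section~\ref{sec-neck} shows how to cut a bundle of strands into such beads.

\subsection{Beads}\label{sec-bead}

A \emph{bead} $\Bcal$ is a $k$-tuple of non-empty words. Let $|\Bcal|$ be their total length and $W(\Bcal)$ the sum of their vector charges. A \emph{folding} of $\Bcal$ of even width $w$ places the letters of each word along a nearest-neighbor path in $\{1,\dots,w\}$, with the first letter at $1$ and the last at $w$. Letters at odd places then lie on odd sites. Let $q(x)$ be the total charge placed on $x$. The \emph{cost} $f(\Bcal)$ is defined by
\begin{equation}\label{fdef}
e^{-f(\Bcal)}=\max_w\ 2^{-|\Bcal|}\sum_{\text{foldings of width }w}\exp\Bigl\{-\beta\sum_{x=1}^wq(x)^2\Bigr\}.
\end{equation}

\begin{prop}[Cost of a bead]\label{prop-bead}
Let $T$ be large and $k\le T^{0.001}$. Let $\Bcal$ consist of $k$ words with independent letters and with given lengths in $[10^{-4}T,T]$. Then, with probability at least $1-\exp\{-cT^{0.001}\}$,
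\begin{equation}\label{beadbound}
f(\Bcal)\le T^{0.49}+|W(\Bcal)|^{15}.
\end{equation}
\end{prop}

\begin{proof}
We fold each word along a loop, remove the large-scale imbalance by moving some short pieces, and remove the remaining imbalance at the hinges.

\smallskip\noindent{\bf 1.} \emph{Parameters.} Put
\begin{gather*}
\Lambda=\lfloor T^{0.001}\rfloor,\qquad u=2\lfloor T^{0.02}\rfloor,\qquad D=2\lfloor T^{0.2}\rfloor,\qquad w=u^3D\asymp T^{0.26},\\
M=u^3-2u^2,\qquad N=u^9\Lambda^6,\qquad \tau=2\lfloor T/(u^6N)\rfloor\asymp T^{0.694},\\
\mu=T/w^3\asymp T^{0.22},\qquad B=(T/u^3)^{1/2}\asymp T^{0.47}.
\end{gather*}
Then $k\le\Lambda$, $Tw^{-2}\asymp(w/u)^2\asymp T^{0.48}$, and
\begin{equation}\label{param}
B^2=\mu(w/u)^3,\qquad \sqrt{MN\tau}\asymp B,\qquad \frac{N\sqrt\tau}M\asymp\Lambda^3B,\qquad Nw\Lambda=o(B).
\end{equation}
Divide the sites in $(w/u,\,w-w/u]$ into $M$ consecutive \emph{cells} of $D$ sites. Each cell begins with an odd site. The $M$ \emph{zones} are the cells, with the first one extended to the site $1$ and the last one to the site $w$.

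\smallskip\noindent{\bf 2.} \emph{Drafts.} Let $n_1,\dots,n_k$ be the lengths of the words. For $j\ge2$, word $j$ follows a loop from $\Lcal(n_j-w,w)$ and then runs straight to $w$. Word $1$ follows a loop from $\Lcal(n_1-w-N(\tau+2w),w)$, runs straight to $w/2+1$, makes $N$ trips, and runs straight to $w$. A \emph{trip} consists of:
\begin{itemize}
\item $w$ steps from $w/2+1$ to the first site of some cell;
\item a loop from $\Lcal(\tau,D)$, translated into that cell;
\item $w$ steps back to $w/2+1$.
\end{itemize}
For each cell we fix the two connecting paths once and for all, inside the union of the cells. The $\tau$ letters placed by the loop of a trip form a \emph{parcel}. Let $\sqrt\tau\,\xi_i$ be the vector charge of parcel $i$. The letters outside the trips form the \emph{frame}.

A \emph{draft} is a choice of all $k+N$ loops. A draft, together with an assignment of the parcels to cells, determines a folding, and the draft can be read off from this folding. By \eqref{loopcount} and $N\tau/D^2\le2Tw^{-2}$,
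\begin{equation}\label{drafts}
\#\{\text{drafts}\}\ge2^{|\Bcal|}\exp\{-C\Lambda T^{0.48}\}.
\end{equation}
The frame puts at most $C\Lambda\mu d_x^2$ letters on $x$, and hence at most $C\Lambda B^2$ letters in each zone. Let $\Hcal_x$ be the set of hinges at $x$ of the initial loop of word $1$, so that $|\Hcal_x|\asymp\mu d_x^2$. For $i\in\Hcal_x$, let $a_i$ be the charge of the letter at this hinge and $x+\sigma_i$ its position.

\smallskip\noindent{\bf 3.} \emph{Typical drafts.} Call a draft \emph{typical} if:
\begin{enumerate}
\item[(a)] for every interval of sites, the letters of the frame in it have a vector charge of norm at most $\Lambda$ times the square root of their number;
\item[(b)] for every parcel and every interval of sites, the letters of the parcel in it have a vector charge of norm at most $\Lambda\sqrt\tau$;
\item[(c)] $|\sum_{i\in\Hcal_x}\sigma_ia_i|\le\Lambda|\Hcal_x|^{1/2}$ and $V_x:=\sum_{i\in\Hcal_x}a_i^2\ge\frac12|\Hcal_x|$ for $2\le x\le w-1$.
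\end{enumerate}
By \eqref{dev}, a fixed draft fails to be typical with probability at most $CTe^{-c\Lambda}$. Use Markov's inequality and Lemma~\ref{lem-alloc}(i). Outside an event of probability $CT^2e^{-c\Lambda}$, at least half of the drafts are typical, all charges are at most $\Lambda$ in modulus, and $\xi_1,\dots,\xi_N$ are $\Lambda$-spread. From now on we fix charges with these three properties.

If $|W(\Bcal)|>T^{0.2}$, then any single folding gives
\[
f(\Bcal)\le kT\log2+\beta(kT\Lambda)^2\le T^3\le|W(\Bcal)|^{15}.
\]
So we may assume that $|W(\Bcal)|\le T^{0.2}$.

\smallskip\noindent{\bf 4.} \emph{Coarse adjustment.} Fix a typical draft, and let $v_m$ be the vector charge of the frame in zone $m$. The vector $v=\sum_mv_m+\sqrt\tau\sum_i\xi_i$ differs from $W(\Bcal)$ only by the $2Nw$ connecting letters. By (a) and \eqref{param}, $|v_m|\le C\Lambda^{3/2}B$ and $|v|\le B$.

Put $y_m=(v/M-v_m)/\sqrt\tau$. Then $\sum_my_m=\sum_i\xi_i$, and $|y_m|\le N/(8\Lambda M)$ by \eqref{param}. Assign the parcels to cells by Lemma~\ref{lem-alloc}(ii) with $K=\Lambda$. In the resulting folding, the vector charge on any interval $\{1,\dots,x\}$ has norm at most
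\begin{equation}\label{coarse}
\bigl(|v|+2\Lambda\sqrt{MN\tau}\bigr)+C\Lambda^{3/2}B+\Bigl(\frac{2N}M+2\sqrt N\Bigr)\Lambda\sqrt\tau+2Nw\Lambda\ \le\ C\Lambda^4B .
\end{equation}
The four terms come from the complete zones, the frame in the incomplete zone, the parcels in that zone, and the connecting letters.

For $0\le x\le w+1$, put
\[
g(x)=\sum_{y<x,\ y-x\text{ odd}}q(y),\qquad \bar g(x)=\1_{\{x>w/2\}}\sum_{y\colon y-x\text{ odd}}q(y).
\]
Then $q(x)=g(x+1)-g(x-1)$. Each $\bar g(x)$ is zero or a component of $W(\Bcal)$, and $g=\bar g$ at $0,1,w,w+1$. Furthermore,
\begin{equation}\label{gbound}
|g(x)-\bar g(x)|^2\le C\Lambda^8\mu\min\{d_x,w/u\}^3,\qquad 2\le x\le w-1 .
\end{equation}
For $d_x>w/u$ this follows from \eqref{param} and \eqref{coarse}. For $d_x\le w/u$ it follows from (a), because only the frame visits the sites between $x$ and the nearer end of $\{1,\dots,w\}$.

\smallskip\noindent{\bf 5.} \emph{Fine adjustment.} Replace the signs $\sigma_i$ at the hinges by new signs $\sigma_i'$. The signs in $\Hcal_x$ affect $g$ only at $x$. The new value of $g(x)-\bar g(x)$ is $\frac12(\zeta_x-\sum_{i\in\Hcal_x}\sigma_i'a_i)$, where
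\[
\zeta_x=2\bigl(g(x)-\bar g(x)\bigr)+\sum_{i\in\Hcal_x}\sigma_ia_i .
\]
By (c) and $w^2\le(w/u)^3$, the bound \eqref{gbound} also holds for $\zeta_x^2$. Since $V_x\ge c\mu d_x^2$, we have $\Lambda(|\zeta_x|+2\sqrt{V_x})/V_x\le C\Lambda^5\mu^{-1/2}\le1$. So Lemma~\ref{lem-signs} applies at every $x$. Moreover,
\[
\sum_{x=2}^{w-1}\frac{\zeta_x^2}{V_x}\le C\Lambda^8\sum_{d\ge1}\frac{\min\{d,w/u\}^3}{d^2}\le C\Lambda^8(w/u)^2\le C\Lambda^8T^{0.48}.
\]
Hence a fraction at least $\exp\{-C\Lambda^8T^{0.48}\}$ of the choices of $\sigma'$ gives $|g-\bar g|\le\Lambda$ everywhere. For these choices,
\begin{equation}\label{lowenergy}
\sum_xq(x)^2\le8w\Lambda^2+2|W(\Bcal)|^2\le CT^{0.4}.
\end{equation}

\smallskip\noindent{\bf 6.} \emph{Counting.} Call two foldings equivalent if they differ only at the hinges of the initial loop of word $1$. Consider the classes that contain a folding from part 4. Their union has at least as many elements as there are typical drafts. In each of them, a fraction at least $\exp\{-C\Lambda^8T^{0.48}\}$ satisfies \eqref{lowenergy}. With \eqref{drafts} we obtain $f(\Bcal)\le C\Lambda^8T^{0.48}\le T^{0.49}$.
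\end{proof}

\subsection{Necklaces}\label{sec-neck}

Consider an array of charges with $k$ rows and an even number $m$ of columns. A \emph{cut} is a vector $\bt=(t_1,\dots,t_k)$ of even integers in $[0,m]$. Let $X(\bt)$ be the sum over $j$ of the vector charges of the first $t_j$ letters of row $j$. If $\bs<\bt$ in every coordinate, then the pieces $(s_j,t_j]$ of the rows form a bead $\Bcal(\bs,\bt)$. Its vector charge is $X(\bt)-X(\bs)$.

\begin{prop}[Cost of a necklace]\label{prop-neck}
Let $k$ be large, and let $m\ge128k^{2000}$ be even. With probability at least $1-\exp\{-k^{1/9}\}$, a $k\times m$ array of independent charges has cuts $(0,\dots,0)=\bt_0<\bt_1<\dots<\bt_{L+1}=(m,\dots,m)$ such that
\[
\sum_{i=0}^Lf\bigl(\Bcal(\bt_i,\bt_{i+1})\bigr)\le k^C\sqrt m .
\]
\end{prop}

\begin{proof}
For $h\ge0$, put
\[
T_h=2k^{2000}\cdot64^h,\qquad r_h=k^{3/4}\sqrt{T_h}=8^hr_0,\qquad K=k^{1/8}.
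\]

\smallskip\noindent{\bf 1.} \emph{Good blocks.} Call a $k\times T$ array \emph{regular} if \eqref{beadbound} holds for all beads $\Bcal(\bs,\bt)$ with $\min_j(t_j-s_j)\ge10^{-4}T$. There are at most $T^{2k}$ such beads. If $T\ge T_0$, then $k\le T^{0.0005}$. Proposition~\ref{prop-bead} therefore shows that the array is regular with probability at least $1-e^{-k}$.

An \emph{$h$-block} is a $k\times T_h$ array. For $h\ge1$, divide its columns into $8$ consecutive \emph{stages}, each made of $8$ \emph{slots} of length $T_{h-1}$. The \emph{sub-block at $\bt$} is the $(h-1)$-block formed by the pieces $(t_j,t_j+T_{h-1}]$ of the rows.

Every $0$-block is called \emph{good}. For $h\ge1$, an $h$-block is good if it is regular and has the following property. For every stage and every $z\in\R^2$ with $|z|\le2r_h$, there is a cut $\bt$ such that
\begin{equation}\label{good}
|X(\bt)-z|\le r_{h-1},
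\end{equation}
and such that the sub-block at $\bt$ is good and lies within the six middle slots of that stage.

\smallskip\noindent{\bf 2.} \emph{Steering.} Let $p_h$ be the probability that an $h$-block of independent charges is not good. Fix $h\ge1$ and $|z|\le2r_h$, and abbreviate $T=T_{h-1}$. Fix three consecutive slots, covering the columns $(s,s+3T]$, and put $\bs=(s,\dots,s)$. We describe an \emph{attempt} to find $\bt$ in these slots.

Let $\sqrt T\xi_j$ be the vector charge of row $j$ in the second of the three slots. Choose $J\subset\{1,\dots,k\}$ to minimize
\begin{equation}\label{minim}
\Bigl|X(\bs)+\sqrt T\sum_{j\in J}\xi_j-z\Bigr|,
\end{equation}
with a fixed rule for ties. Put $t_j=s+2T$ for $j\in J$, and $t_j=s$ otherwise. The sub-block at $\bt$ takes each row from the first or the third slot, and $J$ does not depend on these two slots. Consequently, \emph{given the first $s$ columns, the sub-block at $\bt$ fails to be good with probability exactly $p_{h-1}$.}

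Let $\chi$ be the total vector charge of the rows $j\in J$ in the first slot. Then $X(\bt)=X(\bs)+\sqrt T\sum_{j\in J}\xi_j+\chi$. Apply Lemma~\ref{lem-alloc}(i) and \eqref{dev}, conditioning on $J$ in the case of $\chi$. Outside an event of probability $Ck^2e^{-cK}$, the $\xi_j$ are $K$-spread and
\[
|X(\bs)|\le8K\sqrt{kT},\qquad\Bigl|\sum_{j=1}^k\xi_j\Bigr|\le K\sqrt k,\qquad|\chi|\le K\sqrt{kT}.
\]
In that case use Lemma~\ref{lem-alloc}(ii) with $N=k$, $M=2$, $y_1=(z-X(\bs))/\sqrt T$ and $y_2=\sum_j\xi_j-y_1$. This is allowed for large $k$, because
\[
|y_1|,|y_2|\le16k^{3/4}+9k^{5/8}\le k/(16K).
\]
It shows that the minimum of \eqref{minim} is at most $2K\sqrt{2kT}$. Hence
\begin{equation}\label{hit}
|X(\bt)-z|\le4k^{5/8}\sqrt T\le\tfrac12r_{h-1}.
\end{equation}

\smallskip\noindent{\bf 3.} \emph{Recursion.} The disc $\{|z|\le2r_h\}$ has a $\frac12r_{h-1}$-net whose cardinality is an absolute constant. For each stage and each point of the net, make one attempt in slots 2--4 and another in slots 5--7. The first attempt is determined by the columns that precede the second. So the probability that neither of the two sub-blocks is good equals $p_{h-1}^2$.

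A regular block is good if all attempts satisfy \eqref{hit} and each pair of attempts yields a good sub-block. Therefore
\[
p_h\le\varepsilon+Cp_{h-1}^2,\qquad\varepsilon=Ck^2e^{-cK},
\]
with constants that do not depend on $h$ or $k$. Since $p_0=0$, for large $k$ we get $p_h\le2\varepsilon$ for all $h$.

\smallskip\noindent{\bf 4.} \emph{Following a curve.} Consider a good $h$-block. Let $L=8^h$, and let $z_1,\dots,z_L\in\R^2$ satisfy $|z_1|\le r_h$ and $|z_{i+1}-z_i|\le r_0$. We claim that there are cuts $\bt_1<\dots<\bt_L$ with
\begin{equation}\label{trace}
|X(\bt_i)-z_i|\le r_0\quad\text{for all }i,\qquad\sum_{i=1}^{L-1}f\bigl(\Bcal(\bt_i,\bt_{i+1})\bigr)\le A_h,
\end{equation}
where $A_0=0$ and $A_h=8A_{h-1}+7\bigl(T_h^{0.49}+(3r_0)^{15}\bigr)$.

For $h=0$, take $\bt_1=(0,\dots,0)$. For $h\ge1$, split the $z_i$ into $8$ consecutive groups of equal size, one for each stage. Note that $|z_i|\le2r_h$ for all $i$. For each stage, take $\bt$ from \eqref{good}, with $z$ the first point of its group. Apply the induction hypothesis to the sub-block at $\bt$ and the points $z_i-X(\bt)$ of that group. This produces all the cuts.

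There remain $7$ beads that join successive groups. Their words have length at least $T_h/64$, because the outer slots of each stage contain no cuts in their interior. Their vector charges have norm at most $3r_0$. Since the block is regular, \eqref{trace} follows. For $h\ge1$, all coordinates of all the cuts lie in $[T_{h-1},T_h-T_{h-1}]$.

Because $64^{0.49}<8$, the recursion gives
\begin{equation}\label{Abound}
A_h\le C\,8^h\bigl(T_0+r_0^{15}\bigr)\le k^C8^h .
\end{equation}

\smallskip\noindent{\bf 5.} \emph{Conclusion.} Choose $h\ge1$ with $T_h\le m<T_{h+1}$, and put $v=X(m,\dots,m)$. With probability at least $1-\exp\{-k^{1/9}\}$, the whole array is regular, its first $T_h$ columns form a good block, and $|v|\le K\sqrt{km}\le(L-1)r_0$.

Apply part 4 with $z_i=\frac{i-1}{L-1}v$. The two end beads $\Bcal(\bt_0,\bt_1)$ and $\Bcal(\bt_L,\bt_{L+1})$ have vector charges of norm at most $r_0$. Their words have length at least $T_{h-1}\ge10^{-4}m$. So each of them costs at most $m^{0.49}+r_0^{15}$. Add this to \eqref{Abound} and use $8^h\le\sqrt m$.
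\end{proof}

\section{Proof of Theorems~\ref{thm-size}--\ref{thm-Z}}\label{sec-proofs}

In Section~\ref{sec-bridge} we turn necklaces into paths. The theorems follow in Sections~\ref{sec-pf1}--\ref{sec-pf2}.

\subsection{A restricted partition function}\label{sec-bridge}

Define
\[
\bar F_n=-\log E\bigl(e^{-\beta H_n}\1_{\{1\le S_i\le S_n\text{ for }1\le i\le n\}}\bigr)\ \ge\ F_n .
\]
When two such paths are concatenated, their monomers occupy disjoint sets of sites. Hence
\begin{equation}\label{subadd}
\bar F_{n+n'}(\omega)\le\bar F_n(\omega)+\bar F_{n'}(\omega_{n+1},\omega_{n+2},\dots),\qquad
\bar F_n\le n\log2+\beta\sum_{i=1}^n\omega_i^2,
\end{equation}
where the second bound comes from the straight path.

We will also tilt the charges. Let $\varphi(\delta)=\E\,e^{\delta\omega_1}$, and let $\P^\delta$ be the product law under which each charge has density $e^{\delta\omega_i}/\varphi(\delta)$ with respect to its law under $\P$. Fix $\delta_1\in(0,1]$ so small that, for $0<\delta\le\delta_1$, the tilted charges have mean at least $\delta/2$ and variance at most $2$, and $\varphi(2\delta)\le e^{2\delta^2}\varphi(\delta)^2$. By the Cauchy-Schwarz inequality, every function $\Psi\ge0$ of the first $n$ charges satisfies
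\begin{equation}\label{tilt}
(\E^\delta\Psi)^2\le e^{2\delta^2n}\,\E\Psi^2 .
\end{equation}

\begin{prop}\label{prop-bridge}\mbox{}
\begin{enumerate}
\item[(i)] $\P(\bar F_n>t\sqrt n)\le Ce^{-t^c}$ for all $n\ge1$ and $t>0$.
\item[(ii)] There is $C_1<\infty$ such that $\E^\delta\bar F_n\le C_1\delta n$ for $0<\delta\le\delta_1$ and $n\ge\delta^{-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) It suffices to show that, for all large odd $k$ and all $n$,
\begin{equation}\label{ktail}
\P(\bar F_n>k^C\sqrt n)\le2\exp\{-k^{1/9}\}.
\end{equation}
If $n\le k^{2002}$, this follows from \eqref{subadd}, because $\P(\max_{i\le n}|\omega_i|>k)\le Cne^{-ck}$. Otherwise, let $m$ be the largest even integer with $km+k+2\le n$.

Set the first two monomers aside. Then mark off $k$ successive \emph{strands} of $m$ monomers, separated by single monomers. At least one monomer is left at the end. Write the strands as the rows of an array, with the even-numbered strands in reverse order, and take the cuts of Proposition~\ref{prop-neck}.

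Choose a folding of each bead, of a width that attains the maximum in \eqref{fdef}. Place these foldings side by side, so that they fill the sites $3,\dots,b$, say. The odd-numbered strands now run from $3$ to $b$, and the even-numbered strands from $b$ to $3$. Put the first two monomers on $1$ and $2$, the separating monomers alternately on $b+1$ and $2$, and the final monomers on $b+1,b+2,\dots$.

The result is a path that contributes to $\bar F_n$, and different foldings give different paths. The beads occupy disjoint sets of sites, and none of them meets the $n-km\le4k$ other monomers. Summing over the foldings, we find
\[
\bar F_n\le\sum_{i=0}^Lf\bigl(\Bcal(\bt_i,\bt_{i+1})\bigr)+4k\log2+\beta(4k^2)^2,
\]
provided the other monomers have charges at most $k$ in modulus. This fails with probability at most $Cke^{-ck}$, which proves \eqref{ktail}.

(ii) By (i) and \eqref{tilt}, $\E^\delta\bar F_m\le C/\delta$ for $m\le\lceil\delta^{-2}\rceil$. Cut the chain into at most $2\delta^2n$ pieces of such lengths, and use \eqref{subadd}.
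\end{proof}

\subsection{Proof of Theorems~\ref{thm-size} and \ref{thm-Z}}\label{sec-pf1}

\begin{step}
Theorem~\ref{thm-Z} holds.
\end{step}

\begin{proof}
The upper bounds follow from Proposition~\ref{prop-bridge}(i). For the lower bound, take expectations in \eqref{Ybound}. We have $\E\log Y_n\le0$ by Jensen's inequality, and $\E|\Omega_n|\ge c\sqrt n$ because $\E\Omega_n^2=n$ and $\E\Omega_n^4\le Cn^2$.
\end{proof}

\begin{step}
Theorem~\ref{thm-size}(i) and the upper bound in Theorem~\ref{thm-size}(ii) hold.
\end{step}

\begin{proof}
By Theorem~\ref{thm-Z}(i) and \eqref{Ybound} with $s=t\sqrt n$,
\[
\E\,\Q_n^\omega\bigl(U_n>2t\sqrt n\bigr)\le Ce^{-t^c}+e^{-t}.
\]
By \eqref{Udef}, on the complementary event
\[
\frac{\beta\Omega_n^2}{4t\sqrt n}\le R_n\le\frac{2t\sqrt n}\gamma .
\]
The second inequality gives both upper bounds. The first gives the lower bound in (i), since $\Omega_n/\sqrt n$ is asymptotically normal and any finite set of values of $n$ is covered by $R_n\ge1$.
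\end{proof}

\begin{step}
The lower bound in Theorem~\ref{thm-size}(ii) holds.
\end{step}

\begin{proof}
Since $G_n\ge1/n$ for $n\ge2$, we may take $n$ large.

\smallskip\noindent{\bf 1.} Choose $\eta>0$ with $\beta/(384\eta)>5C_1$. Next choose $K\ge1$ such that $\eta\gamma_l>10C_1$ for all $l>K$. Put $\lambda=48(2K+1)$, $\delta=\lambda/\sqrt n$, $L=\delta n$ and $a=\E^\delta\omega_1\ge\delta/2$. Consider the event
\[
\mathcal A_n=\Bigl\{F_n\le4C_1L,\ \max_{i\le n}|\Omega_i-ai|\le3\sqrt n\Bigr\}.
\]
By Proposition~\ref{prop-bridge}(ii) and Kolmogorov's inequality, $\P^\delta(\mathcal A_n)\ge1-\frac14-\frac29\ge\frac12$. By \eqref{tilt}, $\P(\mathcal A_n)\ge\frac14e^{-2\lambda^2}$. So $\mathcal A_n\cap\{Y_n\le n\}$ has $\P$-probability at least $c$. On this event, \eqref{Ybound} gives $\Q_n^\omega(U_n\le5C_1L)\ge\frac12$.

\smallskip\noindent{\bf 2.} Let $\omega\in\mathcal A_n$ and $U_n\le5C_1L$. Suppose that some interval of $\lfloor\eta L\rfloor$ sites holds at least $n/2$ monomers. By the choice of $K$, fewer than $\eta L/2$ sites are visited more than $K$ times. So on each side of the interval, within distance $\eta L$, there is a site that is visited at most $K$ times.

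The monomers strictly between these two sites form at most $2K+1$ intervals of time. Their total charge is therefore at least
\[
an/2-6(2K+1)\sqrt n\ \ge\ L/8 .
\]
It lies on at most $3\eta L$ sites. Hence $U_n\ge\frac\beta2(L/8)^2/(3\eta L)>5C_1L$, a contradiction.

Thus every monomer is at distance at least $\eta L/3$ from at least $n/2$ monomers. This gives $G_n\ge\eta L/6\ge c\sqrt n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-sample}}\label{sec-pf2}

\begin{step}
Theorem~\ref{thm-sample}(i--ii) hold.
\end{step}

\begin{proof}
By Proposition~\ref{prop-bridge}(i) and the Borel-Cantelli lemma, almost surely
\begin{equation}\label{asF}
F_n\le\bar F_n\le\sqrt n\,(\log n)^C\qquad\text{for all large }n.
\end{equation}
With \eqref{Rbound}, this gives (i).

For even $n$, view $(\omega_1,\dots,\omega_n)$ as a bead with $k=1$, and let $W_n$ be its vector charge. By Proposition~\ref{prop-bead}, almost surely $F_n\le n^{0.49}+|W_n|^{15}$ for all large even $n$. A planar random walk with mean zero and finite variance returns to every neighborhood of the origin infinitely often \cite{CF}. So $|W_n|\le1$ for infinitely many even $n$, and \eqref{Rbound} gives (ii).
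\end{proof}

\begin{step}
Theorem~\ref{thm-sample}(iii--iv) hold.
\end{step}

\begin{proof}
{\bf 1.} By the central limit theorem and Proposition~\ref{prop-bridge}(i), there is $t<\infty$ such that
\begin{equation}\label{piece}
\P\bigl(\Omega_m\ge\sqrt m,\ \bar F_m\le t\sqrt m\bigr)\ge\tfrac1{10}\qquad\text{for all large }m.
\end{equation}
For $j\ge10$, let $m_j=\lfloor e^{j^2}\rfloor$, and take either $l_j=1$ for all $j$ or $l_j=\lfloor\log_{10}j\rfloor$ for all $j$. Put $n_9=0$ and $n_j=n_{j-1}+l_jm_j$. Cut $(n_{j-1},n_j]$ into $l_j$ pieces of length $m_j$.

The event that all these pieces have the property in \eqref{piece} has probability at least $1/j$ for large $j$. These events are independent, so infinitely many of them occur. By \eqref{dev} and \eqref{asF}, almost surely $|\Omega_{n_{j-1}}|+\bar F_{n_{j-1}}=o(\sqrt{m_j})$. Using \eqref{subadd}, we find that for infinitely many $j$
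\[
\Omega_{n_j}\ge\tfrac12l_j\sqrt{m_j},\qquad F_{n_j}\le2t\,l_j\sqrt{m_j}.
\]
For these $j$, both bounds in \eqref{Rbound} confine $R_{n_j}$ to the order $l_j\sqrt{m_j}\sim\sqrt{l_jn_j}$. The two choices of $l_j$ give the two assertions in (iii).

\smallskip\noindent{\bf 2.} If $\alpha_n/\sqrt n$ is bounded, then by (iii) the laws of $R_n/\alpha_n$ are almost surely not tight. If it is unbounded, then Theorem~\ref{thm-size}(ii) and Fatou's lemma give $\liminf_n\langle R_n/\alpha_n\rangle_n^\omega=0$ almost surely. The only possible limit is then the point mass at $0$. This proves (iv).
\end{proof}

\section{Addendum: Weakly biased charges}\label{sec-add}

The laws $\P^\delta$ are the biased charge distributions of \cite{CHPP}. Our estimates identify the order of the quenched range and free energy as the bias vanishes.

\begin{theorem}[Weak bias]\label{thm-bias}
There is $\delta_2>0$ such that, for $0<\delta\le\delta_2$ and $\P^\delta$-a.e.\ $\omega$,
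\[
c\,\delta n\le F_n\le C\delta n\quad\text{for all large }n,\qquad
\lim_{n\to\infty}\Q_n^\omega\bigl(c\,\delta n\le R_n\le C\delta n\bigr)=1,
\]
where $c$ and $C$ do not depend on $\delta$.
\end{theorem}

\begin{proof}
Cut the chain into pieces of length $\lceil\delta^{-2}\rceil$, and use the straight path on the last incomplete piece. By \eqref{subadd}, Proposition~\ref{prop-bridge}(ii) and the law of large numbers, almost surely $\limsup_nF_n/n\le C_1\delta$ and $\lim_n\Omega_n/n\ge\delta/2$.

The proof of Lemma~\ref{lem-apriori} also works under $\P^\delta$, with a constant $\gamma$ that satisfies
\[
e^{-\gamma}\le\sup_{y\in\R}\E^\delta e^{-\beta(y+\omega_1)^2/2}.
\]
At $\delta=0$ this supremum is attained, and it is less than $1$ because $\omega_1$ is not constant. The law of $\omega_1$ is continuous in $\delta$ in total variation. So $\gamma\ge c$ uniformly for small $\delta$. The claims now follow from \eqref{Ybound}, the bound $Y_n\le n^2$ for large $n$, and \eqref{Rbound}.
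\end{proof}

\end{document}
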